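\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hH}{\widehat{H}}

\title{On the spectral gap of Hanoi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Hanoi graph} $H_p^n$ records the legal moves of the Tower of Hanoi puzzle with $n$ discs and $p$ pegs. For three pegs its spectrum is known exactly. For $p\geq4$ even the exponential order of its \emph{spectral gap} has been open: the recent determination of its expansion by Eppstein, Frishberg and Maxwell places the inverse gap between $(p/(p-2))^n$ and the square of this quantity. In this paper we show that for every $p\geq4$ there is a constant $\lambda_p$ such that the inverse gap and the \emph{mixing time} are both $\Theta(\lambda_p^n)$. More generally, the $j$th Laplacian eigenvalue is $\Theta(j^{\log_p\lambda_p}\lambda_p^{-n})$, uniformly in $j$. Neither of the previous bounds is tight; for example, $2.2\leq\lambda_4\leq2.5$. We also show that random legal moves solve the puzzle in expected time asymptotic to a constant multiple of $p^n$.
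\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background and motivation}
A position of the \emph{Tower of Hanoi} puzzle assigns each of $n$ discs, no two of the same size, to one of $p$ pegs. A move carries the smallest disc on some peg to another peg that holds no smaller disc. The positions and moves are the vertices and edges of the \emph{Hanoi graph} $H_p^n$; see~\cite{myths} for its history. We ask how long it takes to scramble the puzzle by random moves, and how long it takes to solve it in the same way.

Both questions depend on the small eigenvalues of the graph Laplacian. The least positive eigenvalue is the \emph{spectral gap}, and we write $T_n$ for its reciprocal. Grigorchuk and \v{S}uni\'c~\cite{gs06} realized Hanoi graphs as Schreier graphs of groups generated by finite automata, in a study of how the decay of the gap in such graphs is related to their growth and diameter.

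For three pegs there are exact answers. The graph $H_3^n$ approximates the Sierpi\'nski gasket, its spectrum can be computed recursively~\cite{teplyaev,gs08}, and $T_n=\Theta(5^n)$. Alekseyev and Berger~\cite{ab} found the expected number of random moves needed to transfer the tower; it also has order $5^n$. These computations rely on the fact that $H_3^n$ consists of three copies of $H_3^{n-1}$ joined by single edges.

For $p\geq4$ the copies are joined by exponentially many edges, and much less is known. Eppstein, Frishberg and Maxwell~\cite{efm26}, sharpening their work on treewidth~\cite{efm22}, proved that the edge expansion of $H_p^n$ is $\Theta(((p-2)/p)^n)$. By Cheeger's inequalities this gives
\begin{equation}
\label{eq:cheeger}
\Omega\bigl((p/(p-2))^{n}\bigr)\leq T_n\leq O\bigl((p/(p-2))^{2n}\bigr).
\end{equation}
To our knowledge these are the best bounds to date. For four pegs they leave the whole range from $2^n$ to $4^n$. Since the diameter of $H_p^n$ is subexponential in $n$ when $p\geq4$~\cite{szegedy,gs06}, one might expect the lower bound to give the correct exponent. We will see that it does not.

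\subsection{Recursive flows}
Our starting point is the flow construction of~\cite{efm26}, which develops a framework of Eppstein and Frishberg~\cite{ef23}. The boundary between two copies of $H_p^{n-1}$ is a \emph{facet}, a set of positions in which two given pegs are empty. Each facet splits evenly into $p-2$ smaller facets. The problem of routing flow between facets therefore splits into parallel problems of the same kind, and the congestion does not compound from one level to the next.

Congestion controls expansion, whereas the gap depends on the \emph{energy} of a flow. Finer estimates of flows have improved on Cheeger's inequality for other graphs~\cite{sinclair,afst}. An additional difficulty here is that the optimal flows are not explicit, and we do not know their rate of growth in advance.

The same difficulty arises for the Sierpi\'nski carpet. Barlow and Bass~\cite{bb} overcame it by showing that resistances are multiplicative up to constants. Kusuoka and Zhou~\cite{kz} and Kigami~\cite{kigami} developed the comparison of resistances with Poincar\'e constants, and Bourdon and Kleiner~\cite{bk} worked with moduli of path families. We borrow this general plan. The geometric hypotheses of these works fail for Hanoi graphs, however. Volume grows faster than any power of distance, and unboundedly many copies of a small Hanoi graph are chained together along the intersection of two facets.

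\subsection{Our contribution}
Let $0=\mu_0<\mu_1\leq\dots\leq\mu_{p^n-1}$ be the Laplacian eigenvalues of $H_p^n$. We determine all of them up to constant factors, in terms of a single number.

\begin{theorem}
\label{thm:main}
For every fixed $p\geq4$ there is a constant $\lambda_p>1$ such that, uniformly in $n\geq1$ and $1\leq j<p^n$,
\[
\mu_j(H_p^n)=\Theta\bigl(j^{\log_p\lambda_p}\,\lambda_p^{-n}\bigr).
\]
In particular, $T_n=\Theta(\lambda_p^n)$.
\end{theorem}

We do not have a closed form for $\lambda_p$. By Theorem~\ref{thm:main} it equals $T_n^{1/n}$ up to an error $O(1/n)$. The next theorem shows that both sides of~\eqref{eq:cheeger} are off by exponential factors.

\begin{theorem}
\label{thm:bounds}
For every $p\geq4$,
\[
\frac{p}{p-2}<\frac{p}{p-2-\frac{4}{p^2+3p-6}}\leq\lambda_p\leq\frac{p}{p-2}+\frac{2}{(p-2)^2}.
\]
In particular, $11/5\leq\lambda_4\leq5/2$.
\end{theorem}

At $p=3$ the last expression is the known value $5$.

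Define the \emph{Hanoi walk} as follows. At each step, choose two pegs uniformly at random, and with probability $1/2$ make the legal move between them, if there is one. The stationary distribution is uniform.

\begin{corollary}
\label{cor:mix}
For fixed $p\geq4$, the mixing time of the Hanoi walk is $\Theta(\lambda_p^n)$, both in total variation and in the uniform ($\ell^\infty$) sense.
\end{corollary}

\begin{corollary}
\label{cor:hit}
For fixed $p\geq4$ there is a constant $g_p>0$ such that a player who always makes a uniformly random legal move transfers the tower from one given peg to another in $(g_p+o(1))p^n$ expected moves.
\end{corollary}

In Section~\ref{sec:routing} we adapt the facet routing of~\cite{efm26} to energy. In Section~\ref{sec:gap} we prove Theorem~\ref{thm:main}, assuming one lemma on distributing flow, which we prove in Section~\ref{sec:dist}. Sections~\ref{sec:bounds} and~\ref{sec:walk} contain the proofs of Theorem~\ref{thm:bounds} and of the corollaries.

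\section{Preliminaries}
\label{sec:prelim}
We fix $p\geq4$ and write $H^n$ for $H_p^n$ and $\Delta$ for $\binom p2$. The letters $c$ and $C$ denote positive constants that depend only on $p$ and may change from line to line. All norms are Euclidean norms with respect to counting measure.

\subsection{Hanoi graphs}
Number the discs $1,\dots,n$ from smallest to largest. A vertex is a word $x\in[p]^n$, where $x_t$ is the peg of disc $t$. A \emph{label} is a set $P=\{i,j\}$ of two pegs, often written $ij$.

\begin{definition}
The \emph{facet} $F_P=([p]\setminus P)^n$ consists of the vertices with no disc on the pegs of $P$. For $x\notin F_P$, let $a_Px$ be obtained by moving the smallest disc on the pegs of $P$ to the other peg of $P$. For $x\in F_P$, let $a_Px=x$.
\end{definition}

Each $a_P$ is an involution. The edges of $H^n$ are the pairs $\{x,a_Px\}$ with $x\notin F_P$, and we give such an edge the label $P$. Let $\hH^n$ be obtained by adding a loop $\ell_P(x)$ with label $P$ at each $x\in F_P$, for each $P$. We count loops as edges of $\hH^n$, so that every vertex meets exactly one edge of each label. The graph $\hH^0$ has one vertex and $\Delta$ loops. Permutations of the pegs act as automorphisms, and the transposition of the two pegs of $P$ fixes $F_P$ pointwise.

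For $0\leq k\leq n$, write a vertex as $(x,y)$, where $x\in[p]^k$ describes the $k$ smallest discs. Then
\begin{equation}
\label{eq:rec}
a_P(x,y)=\begin{cases}(a_Px,y)&\text{if }x\notin F_P,\\(x,a_Py)&\text{if }x\in F_P.\end{cases}
\end{equation}
We call $[p]^k\times\{y\}$ a \emph{$k$-cell}, and sometimes refer to it as $y$. It induces a copy of $H^k$. By~\eqref{eq:rec}, forgetting $y$ defines a label-preserving \emph{projection} from $\hH^n$ to $\hH^k$. An edge is \emph{$k$-outer} if it projects to a loop, that is, if it is a loop or moves a disc larger than $k$.

\begin{remark}
\label{rmk:copies}
Each edge $e$ of $\hH^k$ has exactly one preimage $e_y$ that meets the cell $y$. The copy of $\ell_P(x)$ joins $(x,y)$ to $(x,a_Py)$. Each edge of $\hH^n$ equals $e_y$ for exactly one $e$ and at most two cells $y$.
\end{remark}

\subsection{Eigenvalues and Poincar\'e inequalities}
For a function $f$ on the vertices, let $\nabla_ef$ be the absolute difference of its values at the ends of $e$. Put $\cE(f)=\sum_e(\nabla_ef)^2$. The Laplacian is $L=\sum_P(I-a_P)$. It satisfies $\langle f,Lf\rangle=\cE(f)$, and its eigenvalues lie in $[0,2\Delta]$.

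Set $T_n=1/\mu_1(H^n)$ for $n\geq1$, and $T_0=0$. Thus $T_n$ is the least constant for which $\|f-\bar f\|^2\leq T_n\cE(f)$ always holds, where $\bar f$ is the mean of $f$. Let $f^{(k)}$ be obtained by averaging $f$ over each $k$-cell, and let $\cE_Q(f)$ be the contribution to $\cE(f)$ of the edges inside a $k$-cell $Q$. Then
\begin{equation}
\label{eq:poincare}
\sum_{x\in Q}\bigl(f(x)-f^{(k)}(x)\bigr)^2\leq T_k\,\cE_Q(f),
\qquad
\|f-f^{(k)}\|^2\leq T_k\,\cE(f).
\end{equation}

\subsection{Flows and conductance}
Let $P\neq P'$ be labels. A \emph{route} from $P$ to $P'$ consists of a loop labelled $P$, then a simple path in $H^n$ (possibly a single vertex), and then a loop labelled $P'$. A \emph{flow} is a random route $\gamma$, and its \emph{energy} is $\sum_e\Pr(e\in\gamma)^2$.

A \emph{metric} is a nonnegative function $\rho$ on the edges of $\hH^n$. The \emph{length} of a walk is the sum of $\rho$ over the distinct edges it uses. A metric is \emph{admissible} for $(P,P')$ if every route from $P$ to $P'$ has length at least $1$. Every walk containing loops with both labels then also has length at least $1$. The following duality is standard (see~\cite{duffin}).

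\begin{lemma}
\label{lem:dual}
The least value of $\|\rho\|^2$ over metrics admissible for $(P,P')$ is the reciprocal of the least energy of a flow from $P$ to $P'$.
\end{lemma}
\begin{proof}
Let $\phi(e)=\Pr(e\in\gamma)$ for a flow of least energy. An admissible $\rho$ satisfies $1\leq\langle\rho,\phi\rangle\leq\|\rho\|\|\phi\|$. Conversely, $\phi$ is the point of least norm in the convex hull of the indicator vectors of routes. Its inner product with each of these vectors is therefore at least $\|\phi\|^2$, so $\phi/\|\phi\|^2$ is admissible.
\end{proof}

We call this value the \emph{conductance} between $P$ and $P'$. By symmetry it depends only on whether the labels intersect.

\begin{definition}
Let $\kappa_n$ be the conductance between $12$ and $13$ in $\hH^n$, and let $\beta_n$ be the conductance between $12$ and $34$. Put $R_n=p^n/\kappa_n$.
\end{definition}

\section{Extending the facet routing}
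\label{sec:routing}
We will show that $T_n$ has the same order as $R_n$. In this section we collect the properties of $\kappa_n$ that we need. The first comes from the facet-to-facet routing of~\cite{efm26}, applied to an optimal flow in place of a uniform one.

\begin{lemma}
\label{lem:route}
For all $n\geq0$ we have $\kappa_{n+1}\geq(p-\frac52)\kappa_n$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a flow from $12$ to $13$ in $\hH^n$ with energy $1/\kappa_n$. Name the $n$-cells of $\hH^{n+1}$ by the peg of the largest disc. The copy of $\gamma$ in each of the cells $4,\dots,p$ is a flow from $12$ to $13$ with the same energy.

We build one more flow in cells $2$ and $3$. Exchanging pegs $1$ and $2$ in $\gamma$ gives a flow $\gamma'$ from $12$ to $23$. Exchanging pegs $2$ and $3$ in $\gamma'$ gives a flow $\gamma''$ from $13$ to $23$. The routes $\gamma'$ and $\gamma''$ end with the same loop, because the second exchange fixes $F_{23}$ pointwise. Copy $\gamma'$ into cell $3$ and $\gamma''$ into cell $2$. Their common last loop becomes an edge between these cells, so together they form a flow from $12$ to $13$ of energy at most $2/\kappa_n$.

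These $p-2$ flows use disjoint sets of edges. Choose among them with probabilities proportional to $1,\dots,1,\frac12$. The resulting flow has energy at most $1/((p-3+\frac12)\kappa_n)$.
\end{proof}

It will be important that $p-\frac52$ exceeds $p-3$, the growth rate of an intersection $F_{12}\cap F_{13}$. Next we show that disjoint labels are no better connected than intersecting ones.

\begin{lemma}
\label{lem:metric}
There is a metric $\rho_n$ on $\hH^n$ with $\|\rho_n\|^2\leq C\kappa_n$ that is admissible for every pair of distinct labels.
\end{lemma}
\begin{proof}
Take the pointwise maximum of optimal metrics for all pairs of labels that share a peg. This gives a metric $\sigma$, admissible for all such pairs, with $\|\sigma\|^2\leq C\kappa_n$. We can treat the disjoint pairs in the same way once we know that $\beta_n\leq C\kappa_n$.

Let $\sigma'$ be optimal for $(12,34)$ in $\hH^n$. Pull $\sigma$ back to $\hH^{n+1}$ along the projection. Pull $\sigma'$ back as well, but only to edges at both ends of which the largest disc lies on $\{5,\dots,p\}$. By Remark~\ref{rmk:copies}, the maximum of these two metrics has squared norm at most $p\|\sigma\|^2+(p-4)\beta_n$.

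We claim that it is admissible for $(12,34)$. Consider a route from $12$ to $34$. If its projection has two loops whose labels share exactly one peg, then $\sigma$ gives it length at least $1$. Otherwise every move of the largest disc has label $12$, label $34$, or a label inside $\{5,\dots,p\}$. That disc then stays within one of the sets $\{1,2\}$, $\{3,4\}$, $\{5,\dots,p\}$. The first loop of the route excludes the first set, and the last loop excludes the second. Hence $\sigma'$ gives the route length at least $1$.

Thus $\beta_{n+1}\leq(p-4)\beta_n+C\kappa_n$. By Lemma~\ref{lem:route},
\[
\frac{\beta_{n+1}}{\kappa_{n+1}}\leq\frac{p-4}{p-5/2}\cdot\frac{\beta_n}{\kappa_n}+C,
\]
so $\beta_n/\kappa_n$ is bounded.
\end{proof}

\begin{corollary}
\label{cor:potential}
For each label $P$ there is a function $\psi_P\colon[p]^n\to[0,1]$ such that $\nabla_e\psi_P\leq\rho_n(e)$ for every edge $e$, and
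\[
\bigl|\psi_P(x)-\mathbf 1[P=P']\bigr|\leq\rho_n(\ell_{P'}(x))
\qquad\text{for every label $P'$ and every $x\in F_{P'}$.}
\]
\end{corollary}
\begin{proof}
Let $d(x)$ be the least $\rho_n$-length of a walk that begins with a loop labelled $P$ and ends at $x$. Put $\psi_P=\max(0,1-d)$. For $x\in F_P$ we have $d(x)\leq\rho_n(\ell_P(x))$. For $x\in F_{P'}$ with $P'\neq P$ we have $d(x)+\rho_n(\ell_{P'}(x))\geq1$.
\end{proof}

\begin{lemma}
\label{lem:growth}
For all $n,m\geq0$,
\[
c\Bigl(\frac p{p-2}\Bigr)^mR_n\leq R_{n+m}\leq\Bigl(\frac p{p-5/2}\Bigr)^mR_n.
\]
\end{lemma}
\begin{proof}
The upper bound is Lemma~\ref{lem:route}. For the lower bound, copy $\rho_n$ to the edges $e_y$ for each of the $(p-2)^m$ cells $y\in F_{12}$. Take the larger value when an edge receives two, and give all other edges the value $0$. A route from $12$ to $13$ starts in one of these cells. It cannot leave that cell before it reaches an $n$-outer edge with a label other than $12$, and by the end of that edge it has length at least $1$. Thus $\kappa_{n+m}\leq C(p-2)^m\kappa_n$.
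\end{proof}

Finally, a flow of small energy cannot be concentrated on a few cells.

\begin{lemma}
\label{lem:visit}
Let $\gamma$ be a flow from $12$ to $13$ in $\hH^n$ with energy $W$, and let $0\leq k\leq n$. Then
\[
\sum_{k\text{-cells }Q}\Pr(\gamma\text{ meets }Q)^2\leq C\kappa_kW.
\]
\end{lemma}
\begin{proof}
Call two consecutive $k$-outer edges of a route, together with the path between them, a \emph{passage} through the cell containing that path. A passage is a \emph{turn} if its two outer edges have different labels. Every vertex of a route lies on the path of some passage, and every route has a turn.

Suppose that $\gamma$ has a passage through $y$ that is not a turn, and let $P$ be the label of its outer edges. Follow $\gamma$ from there to the nearest turn. All outer edges crossed on the way have label $P$, so this turn lies in $y$ or in $a_Py$. Hence, if $q(y)$ is the probability of a turn in $y$, then
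\[
\Pr(\gamma\text{ meets }y)\leq q(y)+\sum_Pq(a_Py).
\]
A turn projects to a walk of $\rho_k$-length at least $1$. Therefore
\[
q(y)^2\leq\Bigl(\sum_e\rho_k(e)\Pr(e_y\in\gamma)\Bigr)^2\leq C\kappa_k\sum_e\Pr(e_y\in\gamma)^2.
\]
Sum over $y$ and apply Remark~\ref{rmk:copies}.
\end{proof}

\section{The spectral gap of Hanoi graphs}
\label{sec:gap}
In this section we prove the following lemma, from which Theorem~\ref{thm:main} will follow quickly.

\begin{lemma}
\label{lem:mult}
For all $n,m\geq1$ we have $cR_n\leq T_n\leq CR_n$ and $cT_nT_m\leq T_{n+m}\leq CT_nT_m$.
\end{lemma}

We view $H^{n+m}$ as a copy of $H^m$ whose vertices have been replaced by $n$-cells. For the lower bounds we \emph{lift} slowly varying functions from $H^m$. For the upper bounds we use steps that we call, after their counterparts in~\cite{efm26}, \emph{distribution}, \emph{transmission} and \emph{shuffling}. We begin with the lift.

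\begin{lemma}
\label{lem:lift}
If $\mu_j(H^m)\leq1/(2\Delta)$, then $\mu_j(H^{n+m})\leq C\mu_j(H^m)/R_n$ for every $n\geq0$.
\end{lemma}
\begin{proof}
Given $f$ on $H^m$, use the functions $\psi_P$ on $H^n$ from Corollary~\ref{cor:potential} to define
\[
\Lambda f(x,y)=f(y)+\frac12\sum_P\psi_P(x)\bigl(f(a_Py)-f(y)\bigr).
\]
Put $D(y)=\sum_P|f(a_Py)-f(y)|$, so that $\|D\|^2\leq2\Delta\cE(f)$.

Across an edge $e_y$ inside a cell, $\Lambda f$ changes by at most $\rho_n(e)D(y)/2$. For $x\in F_P$, the value $\Lambda f(x,y)$ is within $\rho_n(\ell_P(x))D(y)/2$ of $(f(y)+f(a_Py))/2$. The latter quantity is the same for $y$ and $a_Py$, which bounds the change across the outer edges. Together these estimates give
\[
\cE(\Lambda f)\leq C\|\rho_n\|^2\|D\|^2\leq C\kappa_n\cE(f).
\]

Now let $f$ lie in the span of the first $j+1$ eigenfunctions of $H^m$. Then $\|D\|\leq\|f\|$. Since $|\Lambda f(x,y)-f(y)|\leq D(y)/2$, we get $\|\Lambda f\|\geq\frac12p^{n/2}\|f\|$. Thus $\Lambda$ maps this span onto a space of dimension $j+1$ on which the Rayleigh quotient is at most $C\mu_j(H^m)/R_n$. The min--max principle completes the proof.
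\end{proof}

\begin{remark}
\label{rmk:small}
Fix an integer $b$ with $2\Delta((p-2)/p)^b\leq1/(2\Delta)$. A function $f(x,y)=g(y)$ on $H^{b+m}$ that is constant on $b$-cells has $\cE(f)=(p-2)^b\cE(g)$ and $\|f\|^2=p^b\|g\|^2$. Hence $\mu_{p^m-1}(H^{b+m})\leq1/(2\Delta)$. In particular, Lemma~\ref{lem:lift} gives
\begin{equation}
\label{eq:super}
T_{n+m}\geq cR_nT_m\qquad(n\geq0,\ m>b).
\end{equation}
\end{remark}

For the upper bounds, define
\[
S_n=1+\max_{0\leq k\leq n}\frac{T_k}{R_k}.
\]
Our goal is to prove that $S_n$ is bounded. We need a nearly optimal flow whose source can be spread cheaply over the whole graph. This is the distribution step, and we postpone its proof to Section~\ref{sec:dist}.

\begin{lemma}
\label{lem:dist}
There is a flow $\gamma$ from $12$ to $13$ in $\hH^n$, of energy at most $3/\kappa_n$, whose first vertex $X$ satisfies
\[
\bigl(\E f(X)-\bar f\bigr)^2\leq\frac{CS_n}{\kappa_n}\,\cE(f)
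\]
for every function $f$ on $H^n$.
\end{lemma}

Let $f$ be a function on $H^{n+m}$, and let $g(y)$ be its mean on the $n$-cell $y$. By~\eqref{eq:poincare} and orthogonality,
\begin{equation}
\label{eq:split}
\|f-\bar f\|^2\leq T_n\cE(f)+p^n\|g-\bar g\|^2.
\end{equation}
In the transmission step we place the same flow in every cell. The copies then agree on the two sides of each boundary that they cross.

\begin{lemma}
\label{lem:tran}
With $f$ and $g$ as above, and for any distinct pegs $i,j,l$, there is a function $A$ on $[p]^m$ such that
\[
\|g-A\|^2\leq\frac{CS_n}{\kappa_n}\cE(f),
\qquad
\|A-A\circ a_{ij}\|^2+\|A-A\circ a_{il}\|^2\leq\frac{C}{\kappa_n}\cE(f).
\]
\end{lemma}
\begin{proof}
Permute the pegs in Lemma~\ref{lem:dist} to obtain a flow $\gamma$ from $ij$ to $il$, with first vertex $X$ and last vertex $X'$. Put $A(y)=\E f(X,y)$ and $A'(y)=\E f(X',y)$. The first inequality is Lemma~\ref{lem:dist}, summed over the cells.

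Consider the three differences
\[
|A(y)-A(a_{ij}y)|,\qquad|A(y)-A'(y)|,\qquad|A'(y)-A'(a_{il}y)|.
\]
They are controlled, respectively, by the copies in $y$ of the first loop, the path, and the last loop of $\gamma$. Each is therefore at most
\[
\sum_e\Pr(e\in\gamma)\nabla_{e_y}f\leq\Bigl(\frac3{\kappa_n}\sum_e(\nabla_{e_y}f)^2\Bigr)^{1/2}.
\]
Square, sum over $y$, and use Remark~\ref{rmk:copies}. The second inequality follows, since
\[
\|A-A\circ a_{il}\|\leq2\|A-A'\|+\|A'-A'\circ a_{il}\|.\qedhere
\]
\end{proof}

Lemma~\ref{lem:tran} implies $\cE(g)=\frac12\sum_P\|g-g\circ a_P\|^2\leq CS_n\cE(f)/\kappa_n$. With~\eqref{eq:split} this gives
\begin{equation}
\label{eq:sub}
T_{n+m}\leq T_n+CS_nR_nT_m.
\end{equation}
On its own this is not enough, because the factor $S_n$ compounds under iteration. That factor, however, is paid only in passing between $g$ and $A$. Using a single function $A$, we can make any sequence of moves with labels $ij$ and $il$ without paying it again. Such moves can rearrange the discs on three pegs arbitrarily, and a bounded number of these rearrangements suffices to shuffle the puzzle.

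To make this precise, let $\tau$ be a set of three pegs. Let $E_\tau g(y)$ be the average of $g$ over all positions obtained from $y$ by reassigning, within $\tau$, the discs that lie on $\tau$.

\begin{lemma}
\label{lem:shuffle}
Every function $g$ on $[p]^m$ satisfies $\|g-\bar g\|\leq C\sum_\tau\|g-E_\tau g\|$, with $C$ independent of $m$.
\end{lemma}
\begin{proof}
We have $E_\tau=e_\tau^{\otimes m}$, where $e_\tau$ is the orthogonal projection of $\R^p$ that averages the coordinates in $\tau$. Let $M$ be the product of all the $e_\tau$ in some order. It fixes the constants and preserves their orthogonal complement. If $\|Mv\|=\|v\|$, then every $e_\tau$ fixes $v$, so $v$ is constant. Hence $M$ has norm $\theta<1$ on the complement of the constants. It follows that $M^{\otimes m}$ has norm at most $\theta$ on functions of mean zero. By telescoping,
\[
(1-\theta)\|g-\bar g\|\leq\|g-M^{\otimes m}g\|\leq\sum_\tau\|g-E_\tau g\|.\qedhere
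\]
\end{proof}

\begin{lemma}
\label{lem:bounded}
The sequence $S_n$ is bounded.
\end{lemma}
\begin{proof}
Write $C_m$ for constants that depend only on $p$ and $m$. Let $f$ and $g$ be as in~\eqref{eq:split}, let $\tau=\{i,j,l\}$, and take $A$ from Lemma~\ref{lem:tran}.

Each class of positions over which $E_\tau$ averages is connected by moves labelled $ij$ and $il$. This follows by induction on the number of discs on $\tau$: to move the largest of them between $i$ and one of $j,l$, first gather the others on the remaining peg of $\tau$. The Poincar\'e inequality on these finitely many connected graphs gives
\[
\|A-E_\tau A\|^2\leq C_m\bigl(\|A-A\circ a_{ij}\|^2+\|A-A\circ a_{il}\|^2\bigr)\leq\frac{C_m}{\kappa_n}\cE(f).
\]
Since $I-E_\tau$ is an orthogonal projection, $\|g-E_\tau g\|\leq\|g-A\|+\|A-E_\tau A\|$. Now combine Lemmas~\ref{lem:tran} and~\ref{lem:shuffle} with~\eqref{eq:split} and the bound $T_n\leq S_nR_n$. We obtain
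\[
T_{n+m}\leq(CS_n+C_m)R_n,
\]
where $C$ does not depend on $m$. By Lemma~\ref{lem:growth},
\[
\frac{T_{n+m}}{R_{n+m}}\leq C\Bigl(\frac{p-2}p\Bigr)^mS_n+C_m.
\]
Fix $m$ so that the coefficient of $S_n$ is at most $1/2$. Then $S_N\leq\max\{S_m,\ 1+C_m+S_N/2\}$ for all $N$, and so $S_N\leq\max\{S_m,\ 2+2C_m\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Lemma~\ref{lem:bounded} gives $T_n\leq CR_n$. By~\eqref{eq:super} and Lemma~\ref{lem:growth}, we have $T_{n+b+1}\geq cR_n\geq cR_{n+b+1}$. After adjusting $c$ for finitely many values of $n$, this gives $T_n\geq cR_n$ for all $n\geq1$.

The bound $T_{n+m}\leq CT_nT_m$ now follows from~\eqref{eq:sub} and $T_m\geq1/(2\Delta)$. The reverse bound follows from~\eqref{eq:super} when $m>b$, and from Lemma~\ref{lem:growth} when $m\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mult}, the sequence $\log T_n$ is additive up to a bounded error. Fekete's lemma, applied to $\log T_n+C$ and to $-\log T_n+C$, gives $\log T_n=n\log\lambda_p+O(1)$ for some $\lambda_p$. Thus both $T_n$ and $R_n$ are $\Theta(\lambda_p^n)$. Lemma~\ref{lem:growth} shows that $\lambda_p\geq p/(p-2)>1$.

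Given $j$, choose $m$ with $p^{m-1}\leq j<p^m$. It suffices to show that $\mu_j(H^n)=\Theta(\lambda_p^{m-n})$. The functions with mean zero on every $(n-m+1)$-cell form a space of codimension $p^{m-1}$. By~\eqref{eq:poincare} and the min--max principle, $\mu_j\geq1/T_{n-m+1}\geq c\lambda_p^{m-n}$.

If $n\geq m+b$, then Remark~\ref{rmk:small} and Lemma~\ref{lem:lift} give $\mu_j\leq\mu_{p^m-1}\leq C/R_{n-m-b}\leq C\lambda_p^{m-n}$. If $n<m+b$, the trivial bound $\mu_j\leq2\Delta$ is enough.
\end{proof}

\section{The distribution step}
\label{sec:dist}
It remains to prove Lemma~\ref{lem:dist}. The natural approach is to spread the first vertex of an optimal flow over larger and larger cells. By Lemma~\ref{lem:visit}, each scale can be handled at the desired cost. However, there are $n$ scales, and we cannot afford to add their costs.

We therefore first slide from the start of the route to a random vertex on it, chosen so that small cells are unlikely to contain it. The costs of the scales then form a geometric series. We choose the vertex by splitting the route repeatedly. This is a construction of Frostman type, and a similar device was used for random curves by Aizenman and Burchard~\cite{aizenman}. In our setting the splitting can fail near an intersection of facets. We will show that few routes suffer such a failure at most scales.

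Let $r=\lfloor p/2\rfloor+1$, and let $d_k(x,x')$ be the number of discs larger than $k$ that lie on different pegs in $x$ and $x'$.

\begin{definition}
A walk in $\hH^n$ is \emph{$k$-bent} if it contains two $k$-outer edges whose labels share exactly one peg. A word over $[p]$ is \emph{thin} if there are three pegs that together account for at most $4r$ of its letters.
\end{definition}

A route from $12$ to $13$ is $n$-bent. A $k$-bent walk is $k'$-bent for every $k'\leq k$.

\begin{lemma}
\label{lem:split}
Let $k'<k$, and let $\omega$ be a $k$-bent walk. Then at least one of the following holds:
\begin{enumerate}
\item $\omega$ has two $k'$-bent subwalks such that no $k'$-cell meets both;
\item at every vertex $z$ of $\omega$, the word $z_{k'+1}\cdots z_k$ is thin.
\end{enumerate}
\end{lemma}
\begin{proof}
First observe that a walk containing two vertices at $d_{k'}$-distance $r$ is $k'$-bent. Indeed, otherwise its $k'$-outer edges have at most $\lfloor p/2\rfloor$ different labels, and these are pairwise disjoint. For each such label $P$, the set of discs larger than $k'$ on the pegs of $P$ never changes, and only the smallest of them can move. So fewer than $r$ discs larger than $k'$ move at all.

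Suppose that $\omega$ has vertices $x,x'$ with $d_{k'}(x,x')>2r$. Follow $\omega$ from $x$ towards $x'$ until the $d_{k'}$-distance from $x$ first equals $r$. Do the same from $x'$ towards $x$. Both subwalks are $k'$-bent, and by the triangle inequality they share no $k'$-cell.

Otherwise any two vertices of $\omega$ are at $d_{k'}$-distance at most $2r$. Take two $k$-outer edges whose labels $P,P'$ share one peg. At an end $x$ of the first, none of the discs $1,\dots,k$ lies on $P$. At an end $x'$ of the second, none lies on $P'$. Any vertex $z$ of $\omega$ differs from each of $x$ and $x'$ in at most $2r$ of the discs $k'+1,\dots,k$. Hence at most $4r$ of these discs lie on $P\cup P'$ in $z$.
\end{proof}

Fix $\varepsilon\in(0,1)$ so small that
\[
\zeta:=(p-3)^{1-\varepsilon}p^\varepsilon<p-\tfrac52.
\]
Let $w$ be a large integer, to be chosen below in terms of $p$ alone. Put $G=\lfloor n/w\rfloor$ and $k_g=n-gw$ for $0\leq g\leq G$. For $g\geq1$, the $g$th \emph{window} of a vertex is the subword describing the discs $k_g+1,\dots,k_{g-1}$. A $k_g$-cell determines the first $g$ windows. For $1\leq g\leq G$, call a $k_g$-cell \emph{singular} if more than $(1-\varepsilon)g$ of these windows are thin.

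\begin{lemma}
\label{lem:avoid}
For a suitable $w$ and every $n$, there is a flow from $12$ to $13$ in $\hH^n$ that has energy at most $3/\kappa_n$ and never meets a singular cell.
\end{lemma}
\begin{proof}
There are at most $p^3(3w+3)^{4r}(p-3)^w$ thin words of length $w$. We count singular $k_g$-cells by first choosing which windows are thin. Their number $N_g$ satisfies $N_g\leq(Cw^{4r}\zeta^w)^g$, with $C$ independent of $w$.

Take a flow of energy $1/\kappa_n$. By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:visit} and~\ref{lem:route}, the probability that it meets a singular $k_g$-cell is at most
\[
\Bigl(CN_g\frac{\kappa_{k_g}}{\kappa_n}\Bigr)^{1/2}
\leq\Bigl(Cw^{4r}\Bigl(\frac{\zeta}{p-5/2}\Bigr)^w\Bigr)^{g/2}.
\]
Choose $w$ so that this is at most $4^{-g}$ for all $g\geq1$. Then the flow avoids all singular cells with probability at least $2/3$. Conditioning on this event multiplies the energy by at most $9/4$.
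\end{proof}

From now on $w$ is fixed, and $\gamma$ is the flow of Lemma~\ref{lem:avoid}.

\begin{lemma}
\label{lem:frostman}
There is a random vertex $Z$ on $\gamma$ such that, for $0\leq g\leq G$,
\[
\sum_{k_g\text{-cells }Q}\Pr(Z\in Q)^2\leq C\,4^{-\varepsilon g}\frac{\kappa_{k_g}}{\kappa_n}.
\]
\end{lemma}
\begin{proof}
Condition on the route $\gamma$. We choose nested subwalks $\gamma=\omega_0\supseteq\omega_1\supseteq\dots\supseteq\omega_G$ such that $\omega_g$ is $k_g$-bent. Given $\omega_{g-1}$, apply Lemma~\ref{lem:split} with $k=k_{g-1}$ and $k'=k_g$. If its first alternative holds, fix such a pair of subwalks and let $\omega_g$ be a uniformly random one of the two; call this a \emph{split}. Otherwise let $\omega_g=\omega_{g-1}$. In that case the $g$th window is thin throughout $\omega_g$. Finally let $Z$ be any vertex of $\omega_G$.

Two different outcomes for $\omega_g$ were separated at some split, so they share no $k_g$-cell. Thus a given $k_g$-cell $Q$ meets at most one outcome. If it meets one, then $Q$ is not singular. Each step without a split in the history of that outcome corresponds to a thin window of $Q$, so there were at least $\varepsilon g$ splits. The outcome therefore has probability at most $2^{-\varepsilon g}$.

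Averaging over $\gamma$ gives $\Pr(Z\in Q)\leq2^{-\varepsilon g}\Pr(\gamma\text{ meets }Q)$. Now apply Lemma~\ref{lem:visit}.
\end{proof}

We can now complete the distribution step.

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Both $X$ and $Z$ lie on $\gamma$, so
\begin{equation}
\label{eq:slide}
|\E f(X)-\E f(Z)|\leq\sum_e\Pr(e\in\gamma)\nabla_ef\leq\bigl(3\cE(f)/\kappa_n\bigr)^{1/2}.
\end{equation}

Put $f_g=f^{(k_g)}$ for $0\leq g\leq G$, and $f_{G+1}=f$. Then $f_0=\bar f$. Let $Q$ be a $k_g$-cell. On $Q$, the function $f_{g+1}-f_g$ is an orthogonal projection of $f-f_g$, and it is constant on subcells with at least $p^{k_g-w}$ vertices. (For $g=G$ the subcells are single vertices, and $k_G<w$.) By~\eqref{eq:poincare},
\[
\max_{x\in Q}|f_{g+1}(x)-f_g(x)|^2\leq p^{w-k_g}T_{k_g}\cE_Q(f).
\]
The Cauchy--Schwarz inequality over the cells and Lemma~\ref{lem:frostman} now give
\[
\bigl(\E(f_{g+1}-f_g)(Z)\bigr)^2
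\leq C\,4^{-\varepsilon g}\,\frac{\kappa_{k_g}T_{k_g}}{p^{k_g}}\cdot\frac{\cE(f)}{\kappa_n}
\leq C\,4^{-\varepsilon g}\,\frac{S_n\cE(f)}{\kappa_n}.
\]
Take square roots and sum over $g$. This yields $|\E f(Z)-\bar f|\leq C(S_n\cE(f)/\kappa_n)^{1/2}$. Together with~\eqref{eq:slide} and $S_n\geq1$, this proves the lemma.
\end{proof}

\section{Bounds on the growth rate}
\label{sec:bounds}
We have shown that $\kappa_n=\Theta((p/\lambda_p)^n)$. To prove Theorem~\ref{thm:bounds} we bound $\kappa_n$ from below by an explicit flow and from above by an explicit potential.

For the flow we return to the choice made in~\cite{efm26}, in which each facet carries a uniform load. Let $I=(I_P)$ be a vector of \emph{surpluses} indexed by labels, with $\sum_PI_P=0$. Define its \emph{row sums} $v_j=\sum_{P\ni j}I_P$, and put
\[
q(I)=\|I\|^2+\frac1p\|v\|^2,
\qquad
\xi=\frac{p^2-2p+2}{p(p-2)^2}.
\]
Note that $\xi>1/(p-2)$. Write $u_Pf$ for the mean of $f$ on $F_P$.

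\begin{lemma}
\label{lem:uniform}
Every function $f$ on $H^n$ satisfies $\bigl(\sum_PI_P\,u_Pf\bigr)^2\leq C\xi^nq(I)\cE(f)$.
\end{lemma}
\begin{proof}
We split each surplus evenly among the $p-2$ cells that meet its facet, and correct the imbalance by sending flow between cells. For each peg $k$ define
\[
J^k_P=I_P\quad(k\notin P),
\qquad
J^k_{kj}=\frac{v_k-v_j}p\quad(j\neq k),
\qquad
I^k=\frac{J^k}{p-2}.
\]
Since $\sum_jv_j=0$ and $\sum_{P\not\ni k}I_P=-v_k$, the entries of $J^k$ sum to zero. Also
\[
\sum_k\|J^k\|^2=(p-2)\|I\|^2+\frac2p\|v\|^2.
\]
The row sum of $J^k$ at $k$ is $v_k$. At $j\neq k$ it is $t_{kj}-I_{kj}$, where $t_{kj}=((p-1)v_j+v_k)/p$. Summing over ordered pairs $k\neq j$, we have
\[
\sum t_{kj}^2=\frac{(p-1)(p-2)}p\|v\|^2,
\qquad
\sum t_{kj}I_{kj}=\|v\|^2,
\qquad
\sum I_{kj}^2=2\|I\|^2.
\]
The squares of all row sums of all the $J^k$ therefore add up to $2\|I\|^2+\frac{p^2-4p+2}p\|v\|^2$. Combining these identities gives
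\begin{equation}
\label{eq:xi}
\sum_kq(I^k)=\xi\,q(I).
\end{equation}

Let $W_n$ be the least number that can replace $C\xi^n$ in the lemma; then $W_0=0$. For $f$ on $H^{n+1}$, write $f_k=f(\cdot,k)$. We have
\[
\sum_PI_P\,u_Pf=\sum_k\sum_PI^k_P\,u_Pf_k-\sum_{i<j}\frac{v_i-v_j}{p(p-2)}\,u_{ij}(f_i-f_j).
\]
The square of $u_{ij}(f_i-f_j)$ is at most $(p-2)^{-n}$ times the contribution to $\cE(f)$ of the edges between cells $i$ and $j$. Moreover, $\sum_{i<j}(v_i-v_j)^2=p\|v\|^2\leq p^2q(I)$. The Cauchy--Schwarz inequality and~\eqref{eq:xi} give $W_{n+1}\leq\xi W_n+(p-2)^{-n-2}$. As $\xi>1/(p-2)$, it follows that $W_n\leq C\xi^n$.
\end{proof}

For the potential, we assign a single value to each facet at each level.

\begin{lemma}
\label{lem:short}
Let $\eta=4/(p^2+3p-6)$. Then $\kappa_n\leq C(p-2-\eta)^n$.
\end{lemma}
\begin{proof}
For a vector $z=(z_P)$ indexed by labels, let
\[
\Phi_n(z)=\min_h\Bigl\{\cE(h)+2\sum_P\sum_{x\in F_P}(h(x)-z_P)^2\Bigr\},
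\]
where $h$ ranges over functions on $H^n$. Take $z$ to be the indicator of the label $12$, and let $h$ be a minimizer. The metric equal to $\nabla_eh$ on ordinary edges and to $|h(x)-z_P|$ on $\ell_P(x)$ is admissible for $(12,13)$. Hence $\kappa_n\leq\Phi_n(z)$.

Let $\Pi_k$ be the coordinate projection onto the labels containing $k$. For any vectors $z$ and $\delta$,
\begin{equation}
\label{eq:glue}
\Phi_{n+1}(z)\leq\sum_k\Phi_n(z+\Pi_k\delta).
\end{equation}
To see this, use in cell $k$ a minimizer $h_k$ for $z+\Pi_k\delta$. The terms with $k\notin P$ supply the facet terms of $\Phi_{n+1}$. The terms with $k\in P$ pay for the edges between cells, since for $P=ij$ and $x\in F_P$,
\[
(h_i(x)-h_j(x))^2\leq2(h_i(x)-z_P-\delta_P)^2+2(h_j(x)-z_P-\delta_P)^2.
\]

Let $B$ be the Laplacian of the network on labels in which distinct $P,P'$ are joined with weight $1+|P\cap P'|$. Let $U$ be the adjacency matrix of the line graph of $K_p$. On the complement of the constants, $U$ has eigenvalues $p-4$ and $-2$, and $B=(\Delta+2p-4)I-U$. Comparing entries shows that
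\[
N:=\sum_k\Pi_kB\Pi_k=(p^2+3p-10)I-2U.
\]
On the two eigenspaces of $U$, the eigenvalues of $B$ and $N$ are thus
\[
\Bigl(\frac{p^2+p}2,\ p^2+p-2\Bigr)
\qquad\text{and}\qquad
\Bigl(\frac{p^2+3p-4}2,\ p^2+3p-6\Bigr).
\]
In both cases $4B/N\geq2+\eta$. Since $\sum_k\Pi_k=2I$, the choice $\delta=-2N^{-1}Bz$, with the inverse taken on the complement of the constants, gives
\begin{align*}
\sum_k\langle z+\Pi_k\delta,B(z+\Pi_k\delta)\rangle
&=p\langle z,Bz\rangle+4\langle\delta,Bz\rangle+\langle\delta,N\delta\rangle\\
&\leq(p-2-\eta)\langle z,Bz\rangle.
\end{align*}
We have $\Phi_0(z)\leq C\langle z,Bz\rangle$. Induction using~\eqref{eq:glue} now yields $\Phi_n(z)\leq C(p-2-\eta)^n\langle z,Bz\rangle$, with the same constant $C$ at every level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Lemma~\ref{lem:short} gives $p/\lambda_p\leq p-2-\eta$, which is the lower bound. For the upper bound, take $\psi=\psi_{12}$ from Corollary~\ref{cor:potential}. Then
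\[
u_{12}\psi-u_{13}\psi\geq1-2(p-2)^{-n/2}\|\rho_n\|,
\qquad
\cE(\psi)\leq\|\rho_n\|^2\leq C\kappa_n.
\]
Lemma~\ref{lem:uniform} and the inequality $\xi>1/(p-2)$ give $1\leq C(\xi^n\kappa_n)^{1/2}$. Hence
\[
\lambda_p\leq p\xi=\frac p{p-2}+\frac2{(p-2)^2}.\qedhere
\]
\end{proof}

\section{Mixing and hitting times}
\label{sec:walk}
The Hanoi walk has transition matrix $K=I-L/(2\Delta)$, whose eigenvalues lie in $[0,1]$. Put $\nu=\log p/\log\lambda_p$. By Theorem~\ref{thm:bounds} we have $\lambda_p<p$, so $\nu>1$. Because we have a Poincar\'e inequality at every scale, the standard argument of Nash (see~\cite{dsc}) gives the following bound.

\begin{lemma}
\label{lem:heat}
For all vertices $x,y$ and all $t\geq0$,
\[
|K^t(x,y)-p^{-n}|\leq C(1+t)^{-\nu}\exp(-ct/\lambda_p^n).
\]
\end{lemma}
\begin{proof}
Let $f_t=K^t(x,\cdot)$ and $\varphi_t=\|f_t\|^2$. Since $I-K^2\geq I-K$, we have $\varphi_t-\varphi_{t+1}\geq\cE(f_t)/(2\Delta)$. Since $f_t$ is a probability vector, $\|f_t^{(k)}\|^2\leq p^{-k}$. By~\eqref{eq:poincare}, for $1\leq k\leq n$,
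\[
\varphi_t\leq p^{-k}+2\Delta T_k(\varphi_t-\varphi_{t+1}).
\]
As long as $\varphi_t>2p^{-k}$, each step therefore multiplies $\varphi_t$ by at most $1-1/(4\Delta T_k)$. It takes at most $CT_k$ steps to descend from $2p^{-(k-1)}$ to $2p^{-k}$. Summing over $k$ shows that $\varphi_t\leq2p^{-k}$ whenever $t\geq C\lambda_p^k$.

This gives $\varphi_t\leq C(1+t)^{-\nu}$ up to a time of order $\lambda_p^n$, at which $\varphi_t\leq2p^{-n}$. After that time, $\|f_t-p^{-n}\|$ contracts by a factor $1-c\lambda_p^{-n}$ at each step. Hence $\|f_t-p^{-n}\|^2$ satisfies the claimed bound for all $t$. The lemma follows by writing $K^t=K^{\lfloor t/2\rfloor}K^{\lceil t/2\rceil}$ and applying the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
When $t$ is a sufficiently large constant multiple of $\lambda_p^n$, Lemma~\ref{lem:heat} gives $|p^nK^t(x,y)-1|\leq1/4$ for all $x,y$. This bounds both mixing times from above. For a reversible chain, the total variation mixing time is at least $(t_{\mathrm{rel}}-1)\log2$, where $t_{\mathrm{rel}}$ is the relaxation time~\cite[Chapter~12]{lp}. Here $t_{\mathrm{rel}}=2\Delta T_n$, which gives the lower bound.
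\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hit}]
Let $x$ and $y$ be the positions with all discs on peg $1$ and on peg $2$. For simple random walk on a graph with edge set $E$, the expected commute time between two vertices is $2|E|$ times their effective resistance~\cite{commute}. Exchanging pegs $1$ and $2$ swaps $x$ and $y$. The expected time from $x$ to $y$ is thus $|E|\,R_{\mathrm{eff}}(x,y)$, where
\[
|E|=\frac\Delta2\bigl(p^n-(p-2)^n\bigr),
\qquad
R_{\mathrm{eff}}(x,y)=\frac1\Delta\sum_{t\geq0}\bigl(K^t(x,x)-K^t(x,y)\bigr).
\]

Starting from $x$, only the discs $1,\dots,t$ can move in the first $t$ steps. So for $n>t$ we have $K^t(x,y)=0$, and by~\eqref{eq:rec} the return probability $K^t(x,x)$ has a value $\pi_t$ that does not depend on $n$. By Lemma~\ref{lem:heat}, the terms of the series are bounded by $C(1+t)^{-\nu}$, which is summable. Dominated convergence proves the corollary, with $g_p=\frac12\sum_{t\geq0}\pi_t$.
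\end{proof}

\end{document}
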